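# The singular Hochschild complex of a proper Calabi–Yau category is a cyclic framed $E_2$-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any proper dg category $A$ over a commutative ring, we show that the cone of the Mukai pairing is a module, in the sense of noncommutative calculus, over the singular Hochschild complex of $A$. When $A$ is Calabi–Yau of dimension $k$, we prove that this module is free of rank one. We deduce that the singular Hochschild complex is an algebra over the framed little disks operad. When $2$ is invertible it is a cyclic algebra, with a trace of degree $2k-1$. No Frobenius or cyclic $A_\infty$ model is needed, and the structure is Morita invariant. For a dg symmetric Frobenius algebra it lifts the BV algebra and the pairing of Rivera and Wang. Finally, we apply it to the cochains on a closed manifold with arbitrary coefficients.

## 1. Introduction

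Let $A$ be a differential graded (dg) algebra, or a small dg category, over a commutative ring $\mathbb K$. Its Hochschild cohomology is the graded endomorphism ring of the diagonal bimodule in the derived category of bimodules. Taking endomorphisms modulo perfect bimodules, that is, in the singularity category [Buc], gives the *singular Hochschild cohomology* $\mathrm{HH}^*_{\mathrm{sg}}(A,A)$. We write $C^*(A)$ and $C^*_{\mathrm{sg}}(A)$ for the two endomorphism complexes. This article concerns the chain level structure that Poincaré duality for $A$ induces on $C^*_{\mathrm{sg}}(A)$.

Rivera and Wang [RW1] studied a dg symmetric Frobenius algebra of degree $k$ over a field. They computed $\mathrm{HH}^*_{\mathrm{sg}}(A,A)$ by the *Tate–Hochschild complex* $\mathcal D^*(A,A)$, the cone of a map $\gamma$ from Hochschild chains to Hochschild cochains. They constructed a cyclic $A_\infty$-structure and an $L_\infty$-structure on this complex, and a Batalin–Vilkovisky (BV) structure on its cohomology. They conjectured that the BV structure lifts to an action of the framed little disks, as it does for Hochschild cochains [Kau, TZ]. For ordinary algebras, Wang [Wan] later constructed an action of the unframed little disks.

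The constructions of [RW1] use a strict pairing on a finite dimensional algebra. The homotopy invariant notion is that of a proper Calabi–Yau category, which need not have such a model (Example 2.2). In this generality Brav and Rozenblyum [BR] proved that $C^*(A)$ is a framed $E_2$-algebra. Gao, Gao and Wang [GGW] recently defined the Tate–Hochschild complex of such a category as a shifted cone of the Mukai pairing, and proved that it is Morita invariant as a complex. They leave two questions open, already for cyclic $A_\infty$-algebras: the comparison with singular Hochschild cochains, and the construction of higher operations.

We answer both questions. Let $A$ be any proper dg category over $\mathbb K$, and let $M$ be the cone of its Mukai pairing.

1. The pair $(C^*_{\mathrm{sg}}(A),M)$ is a noncommutative calculus. This needs no duality hypothesis (Theorem 3.3).
2. A weak Calabi–Yau structure of dimension $k$ gives an equivalence $C^*_{\mathrm{sg}}(A)\simeq M[-k]$ (Theorem 3.4).
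3. A Calabi–Yau structure makes $C^*(A)\to C^*_{\mathrm{sg}}(A)$ a morphism of framed $E_2$-algebras (Theorem 4.1).
4. If moreover $2\in\mathbb K^\times$, then $C^*_{\mathrm{sg}}(A)$ is a *cyclic* framed $E_2$-algebra: its factorization homology over the sphere has an $SO(3)$-invariant trace
$$\int_{S^2}C^*_{\mathrm{sg}}(A)\longrightarrow \mathbb K[1-2k]$$
(Theorem 5.5). Over a field the resulting pairing is nondegenerate whenever the Mukai pairing has finite rank in each degree.

All of this structure is Morita invariant. For a Frobenius algebra it induces the product, BV operator and pairing of [RW1] (Proposition 6.1). In that case (3) specializes to the conjectured lift. Statement (4) goes further, since it makes the pairing coherently invariant under all the operations.

The proof has two main steps. First we adjoin one exceptional object to $A$ and take the Hochschild homology of a monoidal category of bimodules. Passing to the singularity category then amounts to killing one idempotent of an algebra, and this idempotent also kills $M$. A recognition theorem from [BR] turns this into the framed structure. Second, we show that the duality functor on bimodules realizes the half turn of the sphere. This gives an $SO(2)$-invariant trace, which we average by the Becker–Gottlieb transfer. The trace comes from a connecting map, as in Amiot's construction of Calabi–Yau quotients [Ami]. It is an algebraic counterpart of Poincaré duality for Rabinowitz loop homology [CHO].

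Two points are not settled here. When $2$ is not invertible, we prove only that the trace is $SO(2)$-invariant and that twice the trace is $SO(3)$-invariant. Also, we compare our operations with the explicit ones of [RW1] only on cohomology.

## 2. Preliminaries

In this section we fix conventions and recall the results that we use. We work with $\infty$-categories, all functors are derived, and gradings are cohomological. We write $X^\vee=\mathrm{Hom}_{\mathbb K}(X,\mathbb K)$.

### 2.1. Hochschild homology and Calabi–Yau structures

By a *category* we mean a small idempotent complete $\mathbb K$-linear stable $\infty$-category. A dg algebra or dg category stands for its category of perfect modules, and $\mathrm{Hom}$ denotes the mapping complex.

The Hochschild complex of a category $\mathcal B$ is the coend $C_*(\mathcal B)=\int^{x}\mathrm{Hom}(x,x)$. The functor $C_*$ is symmetric monoidal with values in complexes with an $S^1$-action, and it sends Verdier sequences to cofiber sequences [Kel1, HSS]. Hence it sends monoidal categories to algebras and module categories to modules. *All such algebras and modules are understood to be $S^1$-equivariant.* Reflection of the circle identifies $C_*(\mathcal B^{\mathrm{op}})$ with $C_*(\mathcal B)$ and inverts the action.

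A category $A$ is *proper* if its mapping complexes are perfect over $\mathbb K$. Put
$$V=C_*(A),\qquad V'=C_*(A^{\mathrm{op}}).$$
The functor $\mathrm{Hom}:A^{\mathrm{op}}\otimes A\to\mathrm{Perf}(\mathbb K)$ induces the *Mukai pairing* $V'\otimes V\to\mathbb K$ [Shk], which is $S^1$-invariant. We denote its adjoints and their cones by
$$M=\mathrm{cone}(\mu:V\to V'^\vee),\qquad M'=\mathrm{cone}(\mu':V'\to V^\vee).$$

The Serre functor $S$ of $\mathrm{Ind}(A)$ is the colimit preserving functor with $\mathrm{Hom}(z,Sy)=\mathrm{Hom}(y,z)^\vee$ for $y,z\in A$. Dualizing the coend gives
$$V'^\vee\simeq\mathrm{Hom}(\mathrm{id},S).\tag{2.1}$$

**Definition 2.1** (cf. [BD]). A *weak Calabi–Yau structure* of dimension $k$ on a proper category $A$ is a map $w:V'\to\mathbb K[-k]$ whose associated transformation $\eta:\mathrm{id}\to S[-k]$ is invertible. A *Calabi–Yau structure* is an $S^1$-invariant map with this property.

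**Example 2.2.** Let $\mathbb K$ be a field and let $Y$ be a projective Gorenstein scheme of pure dimension $k$ with trivial dualizing sheaf. Serre duality is a weak Calabi–Yau structure on $\mathrm{Perf}(Y)$. It lifts to an invariant one, because the Hochschild complex has no cohomology above degree $k$.

Take $Y=E\times\mathrm{Spec}\,\mathbb K[x]/(x^2)$, with $E$ an elliptic curve and $\mathrm{char}\,\mathbb K\ne2$. The Mukai pairing of $E$ is perfect, and that of the dual numbers takes the value $2$ on the units. So the Mukai pairing of $Y$ is nonzero in degrees $(1,-1)$.

The Frobenius algebras of [RW1] are finite dimensional and non-negatively graded. Their Mukai pairing is the supertrace of $x\mapsto\pm axb$ on chains $a,b$ of length zero, and vanishes on longer chains [GGW, §3.1]. It is therefore concentrated in degrees $(0,0)$. Thus $\mathrm{Perf}(Y)$ is not Morita equivalent to any of them.

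### 2.2. Framed $E_2$-algebras

The endomorphisms of the unit of a monoidal category $\mathcal B$ form an $E_2$-algebra $R$, and there is a natural monoidal functor $\mathrm{Perf}(R)\to\mathcal B$ [BR, §2.1]. It induces a map of algebras
$$C_*(R)=\int_{S^1\times\mathbb R}R\longrightarrow C_*(\mathcal B).$$
A *noncommutative calculus* is an $E_2$-algebra $R$ together with a module over $C_*(R)$.

A framed $E_2$-algebra is a homotopy fixed point for the action of $SO(2)$ on $E_2$-algebras. It has factorization homology over oriented surfaces [AF], and its value on the disk is a module over its value on a collar. We use the following theorem.

**Theorem 2.3** ([BR, §1 and §3]). *The functor $R\mapsto(R,\int_{D^2}R,1)$ is an equivalence from framed $E_2$-algebras to triples $(R,N,n)$, where $(R,N)$ is a noncommutative calculus, $n$ is an $S^1$-invariant vector of $N$, and the composite $R\to C_*(R)\xrightarrow{\cdot n}N$ is an equivalence.*

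**Definition 2.4.** Let $G$ be $SO(2)$ or $SO(3)$, acting on $S^2$ by rotations. A *$G$-trace of degree $d$* on a framed $E_2$-algebra $R$ is a map
$$\varphi:\Big(\int_{S^2}R\Big)_{hG}\to\mathbb K[-d].$$
Its restriction to a disk is a functional $\mathrm{tr}:R\to\mathbb K[-d]$, and we put $\langle x,y\rangle=\mathrm{tr}(xy)$. A *cyclic* framed $E_2$-algebra is one equipped with an $SO(3)$-trace.

**Remark 2.5.** Let $\mathcal M_{0,n}$ be the moduli space of genus zero surfaces with $n$ parametrized boundary circles. It is the homotopy quotient by $SO(3)$ of the space of oriented embeddings of $n$ disks in $S^2$. Thus an $SO(3)$-trace gives $\Sigma_{n+1}$-invariant maps
$$C_*(\mathcal M_{0,n+1};\mathbb K)\otimes R^{\otimes (n+1)}\to\mathbb K[-d],\qquad o\otimes x_0\otimes\dots\otimes x_n\mapsto\pm\langle x_0,o(x_1,\dots,x_n)\rangle,$$
compatible with the operad action. This is the homotopy coherent form of a cyclic algebra in the sense of [GK]. Restricting either kind of trace to a collar of the equator gives an $S^1$-invariant trace on $C_*(R)$, the homotopy invariant form of a cyclic $A_\infty$-structure.

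## 3. Singular Hochschild cohomology

In this section $A$ is a proper category. We define its singular Hochschild complex, let it act on $M$, and compare the two when $A$ is weakly Calabi–Yau.

### 3.1. The singular Hochschild complex

We identify bimodules with colimit preserving $\mathbb K$-linear endofunctors of $\mathrm{Ind}(A)$, and write $1$ for the identity functor. The category $\mathcal I$ of perfect bimodules is $A\otimes A^{\mathrm{op}}$. It is generated by the functors
$$x\boxtimes y:\ z\mapsto\mathrm{Hom}(y,z)\otimes x\qquad(x,y\in A).$$
Let $\mathcal E$ be the thick subcategory generated by $1$ and $\mathcal I$. We have
$$(x\boxtimes y)\circ(x'\boxtimes y')=\mathrm{Hom}(y,x')\otimes(x\boxtimes y').$$
By properness, $\mathcal E$ is monoidal and $\mathcal I$ is a two-sided ideal in it. Moreover, $\mathcal E$ acts on $A$ from the left, and on $A^{\mathrm{op}}=\{\mathrm{Hom}(y,-)\}$ from the right. Let $\mathcal S$ be the idempotent completion of the monoidal Verdier quotient $\mathcal E/\mathcal I$.

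**Definition 3.1.** The Hochschild complex and the singular Hochschild complex of $A$ are the $E_2$-algebras
$$H=C^*(A)=\mathrm{End}_{\mathcal E}(1),\qquad R=C^*_{\mathrm{sg}}(A)=\mathrm{End}_{\mathcal S}(1).$$

Mapping complexes in the quotient are given by the cofiber sequence [Dri]
$$\int^{P\in\mathcal I}\mathrm{Hom}(X,P)\otimes\mathrm{Hom}(P,Y)\to\mathrm{Hom}_{\mathcal E}(X,Y)\to\mathrm{Hom}_{\mathcal S}(X,Y).\tag{3.1}$$
They do not change if $\mathcal E$ is replaced by a larger category of bimodules, so the cohomology of $R$ is $\mathrm{HH}^*_{\mathrm{sg}}(A,A)$. For $X=Y=1$ we write (3.1) as
$$F\to H\to R.\tag{3.2}$$

The next lemma relates $R$ to the cochain complex of [RW1, §3.3]. The argument is standard; compare [Kel2].

**Lemma 3.2.** *If $A$ is a proper dg algebra over a field, the natural map $\varinjlim_p C^*(A,\Omega^p(A))\to R$ is an equivalence.*

*Proof.* The fiber $B_p$ of $A\to\Omega^p(A)$ is the part of the bar resolution of length less than $p$. It is perfect, and $\varinjlim B_p=A$. The first term of (3.1) preserves colimits of bimodules in $Y$, and equals $\mathrm{Hom}(X,Y)$ for $Y\in\mathcal I$. Hence $F=\varinjlim\mathrm{Hom}(1,B_p)$. Now take the cones of the maps to $H$. $\square$

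### 3.2. The action on the cone of the Mukai pairing

Consider the algebras
$$U=C_*(\mathcal E),\qquad \overline U=C_*(\mathcal S).$$
Then $V$ is a left $U$-module and $V'$ is a right $U$-module. The Mukai pairing is balanced over $U$, so $M$ and $M'$ are left and right $U$-modules. Localization gives a cofiber sequence $V\otimes V'\to U\to\overline U$.

**Theorem 3.3.** *Let $A$ be a proper category.*

1. *The $U$-modules $M$ and $M'$ are restrictions of canonical $\overline U$-modules. In particular, $(R,M)$ is a noncommutative calculus.*
2. *There is an $S^1$-invariant pairing $M'\otimes_{\overline U}M\to\mathbb K[1]$. On $V^\vee\otimes M$ and on $M'\otimes V'^\vee$ it is, up to sign, evaluation against the connecting maps $M\to V[1]$ and $M'\to V'[1]$.*
3. *Every map $w:V'\to\mathbb K[-k]$ gives a morphism of cofiber sequences*
$$\begin{array}{ccccc}
V\otimes V'&\to&U&\to&\overline U\\
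\downarrow{\scriptstyle 1\otimes w}&&\downarrow{\scriptstyle\cdot w}&&\downarrow{\scriptstyle\cdot w}\\
V[-k]&\xrightarrow{\ \mu\ }&V'^\vee[-k]&\to&M[-k].
\end{array}$$

*Proof.* Let $A_+=A\times\mathrm{Perf}(\mathbb K)$, and define $\mathcal E_+$, $\mathcal I_+$ and $U_+$ for $A_+$ as above. In matrix form,
$$\mathcal E_+=\begin{pmatrix}\mathcal E&A\\A^{\mathrm{op}}&\mathrm{Perf}(\mathbb K)\end{pmatrix},\qquad
\mathcal I_+=\begin{pmatrix}\mathcal I&A\\A^{\mathrm{op}}&\mathrm{Perf}(\mathbb K)\end{pmatrix}.$$
The diagonal inclusion $\mathcal E\times\mathrm{Perf}(\mathbb K)\to\mathcal E_+$ is monoidal and identifies $\mathcal E/\mathcal I$ with $\mathcal E_+/\mathcal I_+$. We obtain algebra maps
$$\mathbb K\times\mathbb K\to U\times\mathbb K\to U_+\to\overline U .$$
Let $e$ be the idempotent $(0,1)$. It maps to zero in $\overline U$, and
$$U_+e=V\oplus\mathbb K,\qquad eU_+=V'\oplus\mathbb K,\qquad eU_+e=\mathbb K .$$
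Multiplication $eU_+\otimes U_+e\to\mathbb K$ is the sum of the Mukai pairing and the product of $\mathbb K$.

Composition identifies the tensor product of the second column and the second row of $\mathcal E_+$ with $A_+\otimes A_+^{\mathrm{op}}=\mathcal I_+$. Localization therefore gives a cofiber sequence of $U_+$-bimodules
$$U_+e\otimes eU_+\longrightarrow U_+\longrightarrow\overline U,\tag{3.3}$$
whose first map is multiplication.

(1) Tensor (3.3) over $U_+$ with the left module $(eU_+)^\vee$. Since $e\cdot(eU_+)^\vee=(eU_+e)^\vee=\mathbb K$, the result is
$$U_+e\longrightarrow(eU_+)^\vee\longrightarrow\overline U\otimes_{U_+}(eU_+)^\vee.$$
The first map is adjoint to multiplication. As a map of $(U\times\mathbb K)$-modules it is $\mu\oplus\mathrm{id}_{\mathbb K}$. This and the mirror argument give
$$M\simeq\overline U\otimes_{U_+}(eU_+)^\vee,\qquad M'\simeq(U_+e)^\vee\otimes_{U_+}\overline U.\tag{3.4}$$
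These are $\overline U$-modules, and we may restrict them along $C_*(R)\to\overline U$.

(2) The map to the double dual gives a morphism of right $U_+$-modules
$$M'[-1]=\mathrm{fib}\big(eU_+\to(U_+e)^\vee\big)\longrightarrow\mathrm{fib}\big((eU_+)^{\vee\vee}\to(U_+e)^\vee\big)=M^\vee.$$
Its adjoint is a pairing $M'\otimes_{U_+}M\to\mathbb K[1]$ with the stated restrictions. Since $e\overline U=0$, tensoring (3.3) with $\overline U$ gives $\overline U\otimes_{U_+}\overline U\simeq\overline U$. Hence $M'\otimes_{U_+}M\simeq M'\otimes_{\overline U}M$.

(3) Extend $w$ by zero to $eU_+$, and tensor (3.3) with the module map $U_+\to(eU_+)^\vee[-k]$ sending $u$ to $uw$. For $v'\in eU_+$, the element $v'w\in e\cdot(eU_+)^\vee=\mathbb K$ is the value of $w$ on $v'$. So the map on first terms is $1\otimes w$. Restricting to the summands given by the upper left corner of $\mathcal E_+$ yields the diagram. $\square$

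### 3.3. Comparison with the Tate–Hochschild complex

If $w$ is a weak Calabi–Yau structure of dimension $k$, then $M[-k]$ is the Tate–Hochschild complex of [GGW].

**Theorem 3.4.** *Let $w$ be a weak Calabi–Yau structure of dimension $k$. Acting on $w$ gives an equivalence of cofiber sequences*
$$\begin{array}{ccccc}
F&\to&H&\to&R\\
\downarrow{\scriptstyle\simeq}&&\downarrow{\scriptstyle\simeq}&&\downarrow{\scriptstyle\simeq}\\
V[-k]&\xrightarrow{\ \mu\ }&V'^\vee[-k]&\to&M[-k].
\end{array}\tag{3.5}$$

*Proof.* Each term of (3.1) is an $\mathcal E$-bimodule $B(X,Y)$. By the Yoneda lemma for coends, applying $\int^XB(X,X)$ turns (3.1) into the localization sequence $C_*(\mathcal I)\to U\to\overline U$. The maps $B(1,1)\to\int^XB(X,X)$ give a morphism from (3.2) to this sequence. On first terms it is
$$\theta:\int^{P}\mathrm{Hom}(1,P)\otimes\mathrm{Hom}(P,1)\to\int^P\mathrm{Hom}(P,P),$$
given by composition through $1$. Composing with Theorem 3.3(3) produces the diagram (3.5). It suffices to prove that its first two vertical maps are equivalences.

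The action of $H$ on $V'=\int^y\mathrm{Hom}(y,y)$ is composition with natural transformations. So under (2.1) the middle map is $h\mapsto\eta\circ h$, which is an equivalence.

The left map is $(1\otimes w)\theta$. We compute it on the generators $x\boxtimes y$ of $\mathcal I$. We have
$$\mathrm{Hom}(x\boxtimes y,1)=\mathrm{Hom}(x,y),\qquad \mathrm{Hom}(x\boxtimes y,x'\boxtimes y')=\mathrm{Hom}(x,x')\otimes\mathrm{Hom}(y',y).$$
By properness we also have
$$\mathrm{Hom}(1,x'\boxtimes y')=\int_z\mathrm{Hom}\big(\mathrm{Hom}(y',z)^\vee\otimes z,\ x'\big)=\mathrm{Hom}(Sy',x').$$
In these terms, composition through $1$ sends $f:x\to y$ and $g:Sy'\to x'$ to
$$x\xrightarrow{f}y\xrightarrow{\mathrm{coev}}Sy'\otimes\mathrm{Hom}(y',y)\xrightarrow{g\otimes1}x'\otimes\mathrm{Hom}(y',y).$$
Here $\mathrm{coev}$ is the identity tensor of $\mathrm{Hom}(y',y)^\vee\otimes\mathrm{Hom}(y',y)$.

Take the coend over $y$ first. Then $(1\otimes w)\theta$ is the coend over $x=x'$ of the bimodule map
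$$\Phi:\int^y\mathrm{Hom}(x,y)\otimes\mathrm{Hom}(Sy,x')\to\mathrm{Hom}(x,x')\otimes V'\xrightarrow{1\otimes w}\mathrm{Hom}(x,x')[-k].$$
Setting $y=x$ and $f=\mathrm{id}$ identifies the source of $\Phi$ with $\mathrm{Hom}(Sx,x')$. The morphism $(1\otimes w)\mathrm{coev}:x\to Sx[-k]$ corresponds to the restriction of $w$ to $\mathrm{Hom}(x,x)$, so it is $\eta_x$. Thus $\Phi(g)=g\circ\eta_x$. Since $\eta_x$ is invertible, $\Phi$ is an equivalence for all $x$ and $x'$, and so is its coend. $\square$

## 4. The framed $E_2$-algebra structure on $C^*_{\mathrm{sg}}(A)$

In this section we use the $S^1$-invariance of the Calabi–Yau structure.

**Theorem 4.1.** *Let $A$ be a proper category with a Calabi–Yau structure $w$ of dimension $k$. The morphism of $E_2$-algebras $C^*(A)\to C^*_{\mathrm{sg}}(A)$ refines canonically to a morphism of framed $E_2$-algebras. It is part of an $S^1$-equivariant cofiber sequence*
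$$C_*(A)[-k]\to C^*(A)\to C^*_{\mathrm{sg}}(A).$$
*In particular, $\mathrm{HH}^*_{\mathrm{sg}}(A,A)$ is a BV algebra with the Yoneda product.*

*Proof.* The vector $w$ of $V'^\vee[-k]$ is invariant, and so is its image in $M[-k]$. By Theorem 3.3(1) and the naturality of the maps $C_*(H)\to U$ and $C_*(R)\to\overline U$, we have a morphism of triples
$$(H,V'^\vee[-k],w)\longrightarrow(R,M[-k],w).$$
By Theorem 3.4 both triples satisfy the condition of Theorem 2.3. We therefore obtain a morphism of framed $E_2$-algebras. Its underlying equivariant map is $V'^\vee[-k]\to M[-k]$, whose fiber is $V[-k]$. $\square$

## 5. The cyclic structure on $C^*_{\mathrm{sg}}(A)$

In this section we turn the pairing of Theorem 3.3 into a trace on the sphere. By construction $M[-k]$ is the value of $R$ on one hemisphere. The main point is to identify $M'[-k]$ with its value on the other.

### 5.1. Duals and the half turn

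For an $E_2$-algebra $Q$, let $Q^\dagger$ be $Q$ with both multiplications reversed. This is the pullback of $Q$ along $-1\in SO(2)$. A framed structure on $Q$ therefore provides an equivalence $t:Q^\dagger\to Q$.

We write $\mathcal B^{\mathrm{rev}}$ for a monoidal category $\mathcal B$ with its tensor product reversed. We call $\mathcal B$ *rigid* if all its objects have left and right duals.

**Lemma 5.1.** *Let $\mathcal B$ be a rigid monoidal category and let $Q=\mathrm{End}_{\mathcal B}(1)$. Passing to duals is a monoidal equivalence $\delta:\mathcal B^{\mathrm{op,rev}}\to\mathcal B$ which commutes with monoidal functors. For any framed structure refining the $E_2$-algebra $Q$, the map $Q^\dagger\to Q$ induced by $\delta$ is homotopic to $t$ as a map of $E_2$-algebras.*

*Proof.* We construct $\delta$ for rigid monoidal categories enriched in any presentably symmetric monoidal $\infty$-category $\mathcal V$, so that we can pass to a universal example.

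The presheaf category $\mathcal P(\mathcal B)$ is a module over $\mathcal P(\mathcal B\otimes\mathcal B^{\mathrm{rev}})$. The endomorphism algebra [Lur, §4.7.1] of its object $1$ is the presheaf $(X,Y)\mapsto\mathrm{Hom}(X\otimes Y,1)$. Algebras for Day convolution are lax monoidal functors [Hin1]. So this algebra defines a lax monoidal functor
$$\mathcal B^{\mathrm{op,rev}}\to\mathcal P(\mathcal B),\qquad Y\mapsto\mathrm{Hom}(-\otimes Y,1).$$
By rigidity it is strong monoidal and is an equivalence onto the representable presheaves. This is $\delta$.

A monoidal functor induces a comparison map of these endomorphism algebras, and hence a monoidal transformation between its two composites with $\delta$. The transformation is invertible because monoidal functors preserve duals. The same argument applies to a colimit preserving symmetric monoidal change of $\mathcal V$.

We may therefore replace $\mathcal B$ by its full subcategory on the unit, which depends only on $Q$. This in turn is a base change of the universal example. There $\mathcal V$ is the category of presheaves of spaces on the symmetric monoidal envelope of $E_2$, and the algebra is the tautological one, $Q_0$. The map $Q_0^\dagger\to Q_0$ induced by $\delta$ differs from rotation through the angle $\pi$ by an automorphism of $Q_0$.

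Such an automorphism is a natural automorphism of the identity of the operad $E_2$ (compare [Hor]). The spaces $E_2(n)$ are aspherical, and contractible for $n\le1$. So the automorphism amounts to a homotopy class of loops at each operation, natural along paths and compatible with composition. For $n\ge2$, the space $E_2(n)$ is connected and contains an iterated composite of a fixed binary operation. Hence the automorphism is determined by one element of $\pi_1E_2(2)=\mathbb Z$. Rotation through $2\pi$ gives a generator of this group.

It follows that $\delta$ induces rotation through an odd multiple of $\pi$, on $Q_0$ and hence on $Q$. A framed structure trivializes the family of pullbacks $g^*Q$ over $g\in SO(2)$. So every path from $-1$ to $1$ induces the equivalence $t$. $\square$

### 5.2. A trace on the sphere

Let $(A,w)$ be as in Theorem 4.1, and let $\partial:R\to V[1-k]$ be the connecting map. By reflection we also regard $w$ as a functional on $V$.

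**Proposition 5.2.** *The framed $E_2$-algebra $R$ has a canonical $SO(2)$-trace of degree $2k-1$. On cohomology it satisfies $\mathrm{tr}=\pm\,w\circ\partial$.*

*Proof.* The Serre functor of $A_+$ is the shift $[k]$ on $A$ and the identity on $\mathrm{Perf}(\mathbb K)$, so it is an autoequivalence. The right and left adjoints of $x\boxtimes y$ are $Sy\boxtimes x$ and $y\boxtimes S^{-1}x$. Dualizable objects form a thick subcategory. Hence $\mathcal E_+$ is rigid, and so is $\mathcal S$.

Apply Lemma 5.1 to the diagram
$$\mathrm{Perf}(\mathbb K)\times\mathrm{Perf}(\mathbb K)\to\mathcal E_+\to\mathcal S\leftarrow\mathrm{Perf}(R).$$
Combining $\delta$ with the reflection $C_*(\mathcal B^{\mathrm{op}})\simeq C_*(\mathcal B)$, we obtain an anti-automorphism $\rho$ of the diagram of algebras
$$\mathbb K\times\mathbb K\to U_+\to\overline U\leftarrow C_*(R).$$
It inverts the circle action and is the identity on $\mathbb K\times\mathbb K$. Restriction along $\rho$ turns left modules into right modules. The two formulas in (3.4) are mirror images of each other, so
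$$\rho^*M\simeq M'.\tag{5.1}$$

Write $S^2=D_-\cup D_+$, where the two disks overlap in a collar $S^1\times\mathbb R$ of the equator. Excision [AF] is natural for rotations about the vertical axis. It gives an $SO(2)$-equivariant equivalence
$$\int_{S^2}R\ \simeq\ \Big(\int_{D_-}R\Big)\otimes_{C_*(R)}\Big(\int_{D_+}R\Big).$$
By Theorem 2.3 the left module $\int_{D_+}R$ is $M[-k]$.

The half turn about a horizontal axis preserves the orientation, exchanges the disks and inverts $SO(2)$. On the collar it is $(\vartheta,s)\mapsto(-\vartheta,-s)$, with derivative $-1$ in the product framing. It therefore acts on $C_*(R)$ by the reflection to $C_*(R^\dagger)$ followed by $C_*(t)$. By Lemma 5.1 this is $\rho$. So the right module $\int_{D_-}R$ is $\rho^*M[-k]$, which is $M'[-k]$ by (5.1).

We define the trace, using Theorem 3.3(2), as the equivariant composite
$$\int_{S^2}R\simeq(M'\otimes_{C_*(R)}M)[-2k]\to(M'\otimes_{\overline U}M)[-2k]\to\mathbb K[1-2k].$$

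It remains to compute $\mathrm{tr}$. The unit of $\int_{D_-}R$ is the image of the functional $w'\in V^\vee$ obtained from $w$ by the duality $A\simeq (A^{\mathrm{op}})^{\mathrm{op}}$ inside $\mathcal E_+$. Hence $\mathrm{tr}=\pm w'\circ\partial$ by Theorem 3.3(2). The two duals of $x\in A$ are $\mathrm{Hom}(x,-)$ and $\mathrm{Hom}(S^{-1}x,-)$. The first induces the reflection $V\simeq V'$. The second differs from it by a shift, which acts on Hochschild homology by a sign. So $w'=\pm w$ on cohomology. $\square$

A rotation of the sphere turns the two disks in opposite senses. Thus the BV operator $\Delta$ satisfies
$$\langle\Delta x,y\rangle=(-1)^{|x|}\langle x,\Delta y\rangle.\tag{5.2}$$

**Lemma 5.3.** *Suppose that $\mathbb K$ is a field and that the Mukai pairing has finite rank on each degree of Hochschild homology. Then $\langle-,-\rangle$ is nondegenerate on $\mathrm{HH}^*_{\mathrm{sg}}(A,A)$.*

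*Proof.* Placing one argument in each disk identifies $\langle-,-\rangle$ with the pairing of $H^*(M')$ and $H^*(M)$. Write $\mu$ and $\mu'$ also for the maps on cohomology. There is an exact sequence
$$0\to\operatorname{coker}\mu\to H^*(M)\to(\ker\mu)[1]\to0,$$
and a similar one for $M'$. By Theorem 3.3(2) the two cokernels pair to zero, and each cokernel pairs with the opposite kernel by evaluation. Finite rank implies that the image of $\mu$ is the whole annihilator of $\ker\mu'$. So $\operatorname{coker}\mu=(\ker\mu')^\vee$, and likewise $\operatorname{coker}\mu'=(\ker\mu)^\vee$. The pairing is thus triangular with nondegenerate diagonal blocks. $\square$

### 5.3. From $SO(2)$ to $SO(3)$

**Lemma 5.4.** *Let $X$ be a complex with an $SO(3)$-action, and let $\varphi:X\to\mathbb K[-d]$ be $SO(2)$-invariant. There is a natural $SO(3)$-invariant functional whose underlying map is homotopic to $2\varphi$.*

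*Proof.* Put $Z=X^\vee[-d]$. Since $SO(3)/SO(2)=S^2$, we have
$$Z^{hSO(2)}\simeq\big(C^*(S^2;\mathbb K)\otimes Z\big)^{hSO(3)}.$$
Multiplication by the equivariant Euler class of the tangent bundle, followed by integration, is an $SO(3)$-equivariant map $C^*(S^2;\mathbb K)\to\mathbb K$ of degree zero. It induces the Becker–Gottlieb transfer $Z^{hSO(2)}\to Z^{hSO(3)}$ [BG].

After forgetting the action, $C^*(S^2;\mathbb K)=\mathbb K\oplus\mathbb K[-2]$. The map above is $\chi(S^2)=2$ on the first summand, and is zero on the second for degree reasons. The component of $\varphi$ in the first summand is its restriction to the base point of $S^2$, which is its underlying map. So the transfer of $\varphi$ has underlying map $2\varphi$. $\square$

**Theorem 5.5.** *Let $A$ be a proper category with a Calabi–Yau structure of dimension $k$, and suppose that $2\in\mathbb K^\times$. Then the framed $E_2$-algebra $C^*_{\mathrm{sg}}(A)$ is canonically cyclic of degree $2k-1$, with $\mathrm{tr}=\pm w\circ\partial$. Its pairing is nondegenerate under the hypothesis of Lemma 5.3. A Morita equivalence preserving the Calabi–Yau structures induces an equivalence of cyclic framed $E_2$-algebras.*

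*Proof.* Apply Lemma 5.4 to the trace of Proposition 5.2 and divide by $2$. The underlying functional, and hence the pairing, is unchanged. Every construction above uses only the category of perfect modules and the invariant functional $w$. This gives Morita invariance, for the framed structure and the $SO(2)$-trace over any $\mathbb K$ as well. $\square$

## 6. The case of a dg symmetric Frobenius algebra

In this section $\mathbb K$ is a field and $A$ is a dg symmetric Frobenius algebra of degree $k$. Its counit $\epsilon$, applied to Hochschild chains of length zero, is a Calabi–Yau structure $w$. Its Mukai pairing has finite rank, by the supertrace formula in Example 2.2.

The operator $\widetilde\Delta$ of [RW1, §5.3] preserves both summands of $\mathcal D^*(A,A)$. It is Connes' operator on chains, and it is extended to cochains by the rule (5.2).

**Proposition 6.1.** *On $H^*(\mathcal D^*(A,A))=\mathrm{HH}^*_{\mathrm{sg}}(A,A)$, the structure constructed above induces the product $\star$, the operator $\widetilde\Delta$ and the pairing of [RW1], up to the direction of rotation and the overall sign of the trace.*

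*Proof.* Both products are the Yoneda product, by [RW1, Proposition 4.2 and Theorem 6.3]. The pairing of [RW1] is invariant under $\star$, so it is $\epsilon$ applied to the component of $x\star y$ in the chains of length zero. This is $w\partial(x\star y)$.

To compare the operators, consider the left square of (3.5). By the proof of Theorem 3.4, its vertical maps are the identifications induced by the Frobenius isomorphism $A\cong A^\vee[-k]$. In the bar models both horizontal maps then become $\gamma$; see [GGW, Remark 1.3] for the lower one. The cone of the upper map is the usual model $\mathcal D^*(A,A)$ of $R$.

We must show that two pieces of homotopy data are the constant ones in these models. One is the homotopy filling the square, which is a path in $\mathrm{Map}(F\otimes V',\mathbb K[-k])$. The other is the $S^1$-invariance of the Mukai pairing, which is a homotopy fixed point of $\mathrm{Map}(V'\otimes V,\mathbb K)$. We do this by keeping the bar length as a separate grading.

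Let $\mathcal A$ be the abelian tensor category of finite dimensional complexes, and let $\mathcal V=\mathrm{Ind}\,D^b(\mathcal A)$. Totalization is a colimit preserving symmetric monoidal functor from $\mathcal V$ to complexes. Regard $A$ as a Frobenius algebra in $\mathcal A$, with counit valued in the line $\ell=\mathbb K[-k]\in\mathcal A$.

Hochschild homology relative to the rigid category $D^b(\mathcal A)$ has the properties listed in §2.1 [HSS]. So the square and the Mukai pairing can be formed over $\mathcal V$, and their totalizations map to the ones over $\mathbb K$. The bimodule $A\otimes A\cong\mathrm{Hom}(A,A)\otimes\ell$ is coinduced. Hence $\mathrm{Hom}_{A\otimes A^{\mathrm{op}}}(A,A\otimes A)=A\otimes\ell$ and $F=V\otimes\ell$, over $\mathcal V$ as over $\mathbb K$. The lifts of $F$, $V$ and $V'$ are therefore realizations of simplicial objects of $\mathcal A$, and they totalize to $F$, $V$ and $V'$.

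Mapping spaces between objects of $\mathcal A$ are discrete, and limits of discrete spaces are discrete. So over $\mathcal V$ both mapping spaces above are discrete. The path and the homotopy fixed point structure are then unique, and agree with the constant ones given by the bar bicomplexes.

Totalizing, we see that $R\simeq M[-k]$ is diagonal in the bar models and that the circle acts diagonally. It acts by Connes' operator on chains and by its adjoint on cochains, with the sign in (5.2). This is $\widetilde\Delta$. $\square$

**Remark 6.2.** Framed $E_2$-algebras can be rectified to dg algebras over chains on the framed little disks [Hin2]. By homotopy transfer, a cofibrant model of this dg operad acts on $\mathcal D^*(A,A)$ itself.

## 7. An application to string topology

In this section we apply the construction directly to singular cochains. This removes the need for a Frobenius model, which [RW1, §7] obtains from [LS] for simply connected manifolds in characteristic zero. Independence of the model was proved in [RW2] for the Goresky–Hingston algebra. Here it holds for the whole chain level structure.

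**Theorem 7.1.** *Let $X$ be a closed connected oriented manifold of dimension $k$, let $\mathbb K$ be any commutative ring, and let $A=C^*(X;\mathbb K)$.*

1. *The complex $C^*_{\mathrm{sg}}(A)$ is a framed $E_2$-algebra with an $SO(2)$-trace of degree $2k-1$, and it is cyclic if $2\in\mathbb K^\times$. This structure depends only on the oriented homotopy type of $X$.*
2. *Suppose that $X$ is simply connected and $\mathbb K$ is a field. Then the pairing is nondegenerate. If $\chi(X)=0$ in $\mathbb K$, then*
$$\mathrm{HH}^i_{\mathrm{sg}}(A,A)\cong H_{k-i}(LX)\oplus H^{i-k+1}(LX),$$
*where $LX$ is the free loop space. Otherwise the same formula holds with reduced homology and cohomology.*
3. *If moreover $\mathrm{char}\,\mathbb K=0$, the BV algebra and pairing on cohomology are those which [RW1] attaches to any commutative Frobenius model of $X$. In particular they are independent of the model.*

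*Proof.* (1) The algebra $A$ is proper, since $X$ is compact. It is an $E_\infty$-algebra, so its Hochschild complex is the tensor $S^1\otimes A$ in $E_\infty$-algebras. Collapsing the circle and evaluating on the fundamental class gives an invariant functional
$$w:S^1\otimes A\to A\to\mathbb K[-k].$$
The transformation $\eta$ is invertible on the free module by Poincaré duality, and hence on all perfect modules. The pair $(A,w)$ is natural for orientation preserving homotopy equivalences. Now apply Theorem 4.1, Proposition 5.2 and Theorem 5.5.

(2) By [Jon], the cohomology of $V$ and of $V'$ is $H^*(LX)$. It lies in non-negative degrees and is spanned by the unit in degree zero. The Mukai pairing has degree zero, so it is supported on the units. Its value there is the Euler characteristic of $A$, which is $\chi(X)$. The assertions follow from Theorem 3.4 and Lemma 5.3.

(3) A commutative Frobenius model is equivalent to $A$ as an $E_\infty$-algebra, with its counit corresponding to the fundamental class. For a commutative dg algebra, collapsing the circle is the projection onto normalized chains of length zero. So $w$ corresponds to the Calabi–Yau structure of Section 6, and Proposition 6.1 applies. $\square$
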